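# Sharp limits of the overdamped approximation for rare work fluctuations: Relative error and breakdown

Claude

*Autonomous unpublished manuscript*

## Abstract

The work done on a Brownian particle is usually computed in the overdamped approximation. Existing error estimates for this approximation are absolute, so they say little about the rare trajectories that dominate fluctuation relations. Here we bound the relative error. Let $m=(\omega/\Gamma)^2$, where $\omega$ is the frequency scale of the forces and $\Gamma$ is the damping coefficient. Consider any exponential tilt of position and work, linear or not, of strength $\lambda\ge1$. We prove that inertia changes the logarithm of its average by at most $C(1+\tau)(m\lambda^2+m^2\lambda^4)$, where $\tau$ is the duration of the process. The bound holds in any dimension and allows nonconvex potentials and nonconservative forces. It implies that the joint distribution of position and work, observed at a fixed resolution, has relative error $O(\Gamma^{-2})$ uniformly in its arguments. For regular tails of Gaussian type, the approximation gives the correct tail probability for work $w\ll(\Gamma/\omega)k_BT$, and the correct tail exponent for $w\ll(\Gamma/\omega)^2k_BT$. Both ranges are optimal. The first is saturated by the dragged harmonic oscillator. The second is saturated by a localized vortex, where inertia turns a quadratic tail exponent into a quartic one.

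## I. Introduction

Brownian motion has two classical descriptions. The complete Langevin equation (LE) follows both position and momentum, while the overdamped LE follows the position alone [1]. Replacing the first by the second is the overdamped approximation (OA). Its accuracy for the motion itself is well understood. There are pathwise limit theorems [2,3], higher-order approximations [4], weak error estimates [5], and estimates that hold at stationarity or uniformly in time [6–8].

Stochastic thermodynamics assigns work and heat to single trajectories [9], and for such functionals the OA needs a separate justification [10]. Pan *et al.* [11] gave one for work. By a multiple timescale expansion, without an estimate of the remainder, they found that the joint distribution of position and work deviates from its overdamped counterpart by $O(\Gamma^{-2})$. They also tested the OA on a dragged harmonic oscillator. Limits of more general thermodynamic functionals are obtained in Refs. [12–14].

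These results concern absolute errors, and an absolute error of order $\Gamma^{-2}$ can exceed the probability of a rare event by an arbitrary factor. Yet exponential averages such as the one in the Jarzynski equality are dominated by rare events [15]. Much less is known about the OA for these. Harmonic models have been solved with inertia [11,16,17]. Large and moderate deviations have been studied at weak noise [18,19], and so has the large-friction limit of the rate function of the empirical measure [20]. The work closest to ours is that of Fischer, Pietzonka and Seifert [21] on the current $J$ around a ring. They observed numerically that its rate function approaches the overdamped one. They also derived a one-sided variational bound whose inertial terms, of order $mJ^2$ and $m^2J^4$, anticipate the form of our estimate. We know of no two-sided relative error bound for general driven systems.

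In this paper we prove such a bound. It contains a rigorous weak form of the $O(\Gamma^{-2})$ estimate of Ref. [11], and it extends that estimate to arbitrarily rare events and arbitrarily long protocols. It also locates two distinct values of the work at which the OA breaks down.

Section II states the general results. Sections III and IV show that the two thresholds are attained, and Sec. V concludes. The proofs are in the appendices.

## II. The relative error of work statistics: A coupling approach

### A. The dynamics and the assumptions

Consider a particle of mass $M$ in $\mathbb R^d$, with constant damping coefficient $\Gamma$ and constant temperature $T$. Fix a reference frequency $\omega$. We measure energy in units of $k_BT$, length in units of $(k_BT/M\omega^2)^{1/2}$, and time in units of $\Gamma/\omega^2$. The complete LE becomes

$$dx=\frac pm\,dt,\qquad dp=\Big(F(x,t)-\frac pm\Big)dt+\sqrt2\,dB,\qquad m=\frac{\omega^2}{\Gamma^2}.\tag{1}$$

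Here $F=-\nabla U+f$, where $U$ is the potential and $f$ is the nonconservative force. The overdamped LE is

$$dx=F(x,t)\,dt+\sqrt2\,dB.\tag{2}$$

In both cases the work is

$$W[x]=\int_0^\tau\partial_tU(x_t,t)\,dt+\int_0^\tau f(x_t,t)\circ dx_t,\tag{3}$$

where $\circ$ is the Stratonovich product. Averages over Eqs. (1) and (2) are written $\langle\cdot\rangle_m$ and $\langle\cdot\rangle_0$. We make two assumptions.

**(H1)** The functions $U\ge0$ and $f$ are smooth. For some $L\ge1$ we have $|f|\le L$ and $|\partial_tU|\le L(1+|\nabla U|)$, and the derivatives of $F$ and $f$ in $(x,t)$ of orders one to three have norm at most $L$.

**(H2)** The initial position has density $e^{-V}$, where $V\in C^2$ has a bounded Hessian, and $\langle e^{c|x_0|^2}\rangle<\infty$ for some $c>0$. The initial momentum is independent of $x_0$ and Maxwellian, that is, centered Gaussian with variance $m$ per component.

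These assumptions cover moving harmonic and multi-well traps, tilted periodic potentials, ratchets and bounded rotational forces. No convexity or ergodicity is required.

### B. The main estimate

Call a function $\Phi\in C^2(\mathbb R^d\times\mathbb R)$ a *tilt of strength* $\lambda\ge1$ if $|\nabla\Phi|\le\lambda$ and $|\nabla^2\Phi|\le\lambda^2$. Our main result is the following.

*Under (H1) and (H2) there are constants $m_0,C>0$, depending only on $d$, $L$, $U(\cdot,0)$ and $V$, such that*

$$\boxed{\ \left|\ln\frac{\langle e^{\Phi(x_\tau,W)}\rangle_m}{\langle e^{\Phi(x_\tau,W)}\rangle_0}\right|\le\Delta(\lambda):=C(1+\tau)\big(m\lambda^2+m^2\lambda^4\big)\ }\tag{4}$$

*for all $0<m\le m_0$, $\tau>0$, $\lambda\ge1$, and all tilts $\Phi$ of strength $\lambda$.*

The proof (Appendices A and B) starts from an elementary identity. Let $\pi$ and $\zeta$ be independent stationary Ornstein–Uhlenbeck (OU) processes with covariance $me^{-|t-s|/m}$ per component. Then

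$$\xi_t=\int_0^t\frac{\pi_s}{m}\,ds+\zeta_t-\zeta_0\tag{5}$$

is a centered Gaussian process with stationary increments. Its variance per component is
$$\big[2t-2m(1-e^{-t/m})\big]+2m(1-e^{-t/m})=2t.$$
Hence $\xi/\sqrt2$ is exactly a Brownian motion. In other words, a free overdamped path is a free inertial path plus an *independent* jitter of size $\sqrt m$. Independence cancels the first-order effect of the jitter, however atypical the inertial path may be.

Three choices of $\Phi$ show what Eq. (4) contains.

First, let $\varphi$ and its first two derivatives be bounded by one, and take $\Phi=\ln(2+\varphi)$. Then $|\langle\varphi\rangle_m-\langle\varphi\rangle_0|\le3\Delta(2)=O(\Gamma^{-2})$. This is the conclusion of Ref. [11] in weak form.

Second, suppose that each coordinate of $(x_\tau,W)$ is recorded with an independent error of size $1/\lambda$, with density $(\lambda/4)\operatorname{sech}^2(\lambda z/2)$. Let $\rho_m^\lambda$ be the density of the record. The logarithm of every translate of the error kernel is a tilt of strength $\sqrt{d+1}\,\lambda$. Therefore

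$$\sup_{x,w}\left|\ln\frac{\rho^\lambda_m(x,w)}{\rho^\lambda_0(x,w)}\right|\le\Delta\big(\sqrt{d+1}\,\lambda\big).\tag{6}$$

At fixed resolution the relative error is thus $O(\Gamma^{-2})$ everywhere, including the far tails.

Third, take $\Phi=sw$ and $\lambda=\max(1,|s|)$. For $\tau\ge1$,

$$\frac1\tau\left|\ln\langle e^{sW}\rangle_m-\ln\langle e^{sW}\rangle_0\right|\le2C\big(m\lambda^2+m^2\lambda^4\big).\tag{7}$$

The right-hand side does not depend on $\tau$. The same bound therefore holds for the long-time scaled cumulant generating functions whenever they exist.

### C. Tail probabilities

We now remove the finite resolution. Let $P_m(w)$ be the probability that $W\ge w$, and let $I_m=-\ln P_m$. Let $h\ge1$ satisfy
$$\nu:=\big[(1+\tau)mh^2\big]^{1/3}\le1 .$$
Appendix C derives three statements from Eq. (4).

(i) *If $I_0$ is $h$-Lipschitz on $(-\infty,w+1]$, then*

$$\left|\frac{P_m(w)}{P_0(w)}-1\right|\le C\nu.\tag{8}$$

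(ii) *If one only knows that $I_0(w)\le hw$ at some $w\ge1$, the estimate holds on average:*

$$\frac1w\int_0^w\min\left\{1,\left|\frac{P_m(a)}{P_0(a)}-1\right|\right\}da\le C\nu.\tag{9}$$

(iii) *Fix $\tau$ and $s\in(0,1)$, and suppose that $I_0(w)\le C_0w^2$ for $w\ge1$. If $w\to\infty$ and $mw\to0$, then*

$$I_0\big((1-s)w\big)-o(w^2)\le I_m(w)\le I_0\big((1+s)w\big)+o(w^2).\tag{10}$$

In particular, $I_0(w)\sim cw^2$ implies $I_m(w)\sim cw^2$ for $1\ll w\ll1/m$.

At fixed $\tau$ and $w\ge0$, the hypothesis of (i) holds with $h=O(1+w)$ in two standard one-dimensional situations (Appendix C):

- a uniformly convex trap dragged at a constant nonzero speed, with $f=0$;
- any potential, with $|f(\cdot,\tau)|$ bounded away from zero.

In these cases $P_m(w)/P_0(w)\to1$ throughout $0\le w\ll m^{-1/2}$. In any dimension, (ii) gives the same conclusion at all but a vanishing fraction of levels as soon as $I_0(w)=O(w^2)$.

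## III. An exactly solvable model: The dragged harmonic oscillator

Let $d=1$, $f=0$ and $U=\frac12[x-X(t)]^2$, and start in equilibrium. The work is Gaussian. By the Jarzynski equality its variance is twice its mean $\bar w_m$, so

$$\ln\langle e^{\lambda W}\rangle_m=(\lambda+\lambda^2)\,\bar w_m.\tag{11}$$

### A. Linear dragging and the first threshold

The case $X=ut$ was solved in Refs. [11,16]. The mean position obeys $m\ddot{\bar x}+\dot{\bar x}+\bar x=ut$ with zero initial data, and $\bar w_m=u\int_0^\tau(ut-\bar x)\,dt$. The Laplace transform of $\bar w_m$ in $\tau$ is therefore
$$\frac{u^2(1+mz)}{z^2(mz^2+z+1)} .$$
The poles at $z=0$ and $z=-1-m+O(m^2)$ give, at fixed $\tau>0$,

$$\bar w_m=\bar w_0+mb+O(m^2),\qquad \bar w_0=u^2(\tau-1+e^{-\tau}),\qquad b=u^2\big[1-(1+\tau)e^{-\tau}\big]>0.\tag{12}$$

The remaining pole contributes an exponentially small term. Gaussian tail asymptotics then yield, as $w\to\infty$ and $m\to0$,

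$$\ln\frac{P_m(w)}{P_0(w)}=\frac{w^2}{4}\left(\frac1{\bar w_0}-\frac1{\bar w_m}\right)+o(1)=\left[\frac{b}{4\bar w_0^2}+O(m)\right]mw^2+o(1).\tag{13}$$

The ratio tends to one if and only if $mw^2\to0$. The range $w\ll\Gamma/\omega$ cannot be enlarged.

### B. Periodic dragging and the dependence on time

For $X=\sin t$, the mean position settles into an oscillation with squared amplitude $[1+(1-m)^2]^{-1}$. The mean power is half of this number, so

$$\lim_{\tau\to\infty}\frac{\bar w_m}{\tau}=\frac{1+m}{4}+O(m^2).\tag{14}$$

By Eq. (11), the term $(1+\tau)m\lambda^2$ in Eq. (4) has the correct order in $m$, $\lambda$ and $\tau$ simultaneously.

## IV. Breakdown of the tail exponent: A localized vortex

For the dragged oscillator the OA always gives the leading exponent correctly. This is no longer so when large work requires a curved path.

*Let $d\ge2$, let $U$ and $f$ be independent of time, and let $f$ have compact support and a curl that is not identically zero. For fixed $\tau$ there are $c,C>0$ such that*

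$$\begin{aligned}cw^2&\le I_0(w)\le Cw^2&&\text{for all large }w,\\ c\,m^2w^4&\le I_m(w)\le C\,m^2w^4&&\text{for all small }m\text{ and all }w\ge1/m.\end{aligned}\tag{15}$$

The proof is in Appendix D, and the mechanism is as follows. To collect work $w$, the particle must circle the vortex at a speed of order $w$. The noise must supply a force of order $w$ against friction. With inertia it must also supply a centripetal force of order $mw^2$. The exponent is quadratic in the force supplied.

At $w=K/m$ with $K$ large, Eq. (15) is incompatible with Eq. (10). Thus the range $w\ll(\Gamma/\omega)^2$ is optimal. The proof of Eq. (10) uses only that $\Delta(\lambda)=o(\lambda^2)$ for $\lambda$ of order $w$, so the term $m^2\lambda^4$ cannot be removed from Eq. (4). Equation (15) also shows that the limits $m\to0$ and $w\to\infty$ of $I_m(w)/I_0(w)$ do not commute.

## V. Conclusion

We have bounded the relative error of the OA for the joint statistics of position and work. The bound is of order $\Gamma^{-2}$, grows only linearly with the duration, and applies to events of arbitrarily small probability.

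For regular tails of Gaussian type it separates three regimes. Below $(\Gamma/\omega)k_BT$ the OA gives correct probabilities. Between this scale and $(\Gamma/\omega)^2k_BT$ it gives the correct exponent, although the probability may be wrong by a large factor. Beyond the second scale even the power of $w$ in the exponent can be wrong.

We have not tracked the constants, and we do not claim that the exponent $1/3$ in Eq. (8) is optimal. Our assumptions exclude inhomogeneous friction and temperature. They also exclude harmonic traps of varying stiffness, for which the generating function of work diverges at a finite tilt [17].

## Appendix A: Estimates under a change of measure

In Appendices A and B, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $d$, $L$, $U(\cdot,0)$ and $V$. We take $m_0\le1/(4L)$ and decrease it when necessary. Time arguments of coefficients are suppressed.

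### 1. Notation and two standard facts

Let $\mathbb P$ be the joint law of $x_0$ and two Brownian motions $B,B'$ on $[-1,\tau]$ that vanish at $-1$, all three independent. For $0\le t\le\tau$ define

$$\mathcal K_k[b]_t=\int_0^te^{-k(t-s)}b_s\,ds,\qquad \mathcal Z[B]_t=\sqrt m\,e^{-t/m}B_0+\sqrt2\int_0^te^{-(t-s)/m}dB_s.$$

The map $\mathcal Z$ turns a Brownian motion into a stationary OU process of the kind used in Eq. (5). We solve Eq. (1) with $p_0=\sqrt m\,B_0$, so that $p=\mathcal Z[B]+\mathcal K_{1/m}[F(x)]$. The jitter is $\zeta=\mathcal Z[B']$.

The Young and Cauchy–Schwarz inequalities give

$$\int_0^\tau|\mathcal K_k[b]|^2\le\frac1{k^2}\int_0^\tau|b|^2,\qquad\sup_t|\mathcal K_k[b]_t|^2\le\frac1k\int_0^\tau|b|^2.\tag{A1}$$

Consequently $r=\mathcal Z[\int_{-1}^{\,\cdot}q]$ satisfies

$$\frac1m\sup_t|r_t|^2+\frac1{m^2}\int_0^\tau|r|^2+\int_0^\tau|\dot r|^2\lesssim\int_{-1}^\tau|q|^2.\tag{A2}$$

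Call a probability measure $\mathbb Q$ *admissible* if $d\mathbb Q/d\mathbb P\in L^2(\mathbb P)$. We write $E$ for its expectation, and set
$$H=E\ln\frac{d\mathbb Q}{d\mathbb P},\qquad\|X\|^2=E\int_0^\tau|X_t|^2dt,\qquad D=1+\tau+H .$$
Solutions of the globally Lipschitz equations used below have all moments under $\mathbb P$, and hence under $\mathbb Q$. All norms below are therefore finite, and all stochastic integrals are true martingales.

We use two standard facts. Their combination is the variational method of Boué and Dupuis [22].

*Gibbs principle.* For $S\in L^2(\mathbb P)$,

$$\ln E_{\mathbb P}\,e^S=\sup_{\mathbb Q\ \text{admissible}}(ES-H).\tag{A3}$$

*Föllmer's theorem* [23]. Let $b$ be a $\mathbb P$-Brownian motion in a given filtration. There is an adapted drift $q$ such that $b-\int q$ is a $\mathbb Q$-Brownian motion in that filtration, and $\frac12E\int|q|^2\le H-H_{\rm in}$. Here $H_{\rm in}$ is the relative entropy restricted to the initial $\sigma$-field.

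In the natural filtration of $(x_0,B,B')$ this gives $dB=q\,dt+d\tilde B$ and $dB'=q'dt+d\tilde B'$, with $E\int(|q|^2+|q'|^2)\le2H$. We split $p$ and $\zeta$ into noise and drift parts:

$$p=p^n+p^d,\qquad\zeta=\zeta^n+\zeta^d,\qquad p^n=\mathcal Z[\tilde B],\qquad\zeta^n=\mathcal Z[\tilde B'].$$

Under $\mathbb Q$, the noise parts are stationary OU processes of variance $m$ per component.

### 2. An energy estimate

We claim that

$$E|x_0|^2+\|F(x)\|^2+\|p^d/m\|^2+\|\zeta^d/m\|^2+\|\dot\zeta^d\|^2\lesssim D.\tag{A4}$$

Equation (A3) and (H2) give $E(|x_0|^2+|p_0|^2)\lesssim1+H$. The process $Y=x+p$ obeys $dY=(F(x)+\sqrt2q)\,dt+\sqrt2\,d\tilde B$, and $|F(x)+\nabla U(Y)|\le L(1+|p|)$. By Itô's formula and (H1), the drift of $U(Y_t,t)$ is at most
$$-\tfrac12|\nabla U(Y)|^2+C(1+|p|^2+|q|^2).$$
Since $U\ge0$ and $U(Y_0,0)\lesssim1+|Y_0|^2$, it follows that $\|F(x)\|^2\lesssim D+\|p\|^2$.

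On the other hand, Eq. (A2) gives $\|p^d\|^2\lesssim m^2(H+\|F(x)\|^2)$, and $\|p^n\|^2\lesssim m\tau$. For small $m_0$ these inequalities combine to give $\|F(x)\|^2\lesssim D$. The remaining terms of Eq. (A4) follow from Eq. (A2).

### 3. Integration against the fast noise

Let $o$ be $p^n$ or $\zeta^n$, and put $\hat o=o/\sqrt{1+|o|^2}$, so that $|\hat o|\le\min(1,|o|)$. The map $o\mapsto\hat o$ has bounded first and second derivatives, and $|o-(\nabla\hat o)o|\le\frac32|o|^3$. Itô's formula gives
$$\frac om\,dt=-d\hat o+\sigma\,d(\tilde B,\tilde B')+\varrho\,dt,\qquad|\sigma|\lesssim1,\quad|\varrho|\lesssim1+\frac{|o|^3}m .$$
Gaussian moments yield

$$\|\varrho\|+\Big\|\,|\hat o|\,\frac{|p^n|+|\zeta^n|}m\Big\|\lesssim\sqrt\tau,\qquad\|\hat o\|\lesssim\sqrt{m\tau}.\tag{A5}$$

For a matrix-valued process $dA=A'dt+A''d(\tilde B,\tilde B')$, the product rule now gives

$$A\,\frac om\,dt=-d(A\hat o)+d\mathcal M+b\,dt,\qquad|b|\lesssim|A||\varrho|+|A''|+|A'||\hat o|.\tag{A6}$$

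Here $\mathcal M$ is a martingale with $d\langle\mathcal M\rangle\lesssim(|A|^2+|A''|^2)\,dt$.

Suppose that $A=a(x_t,t)$, where $a$ and its first derivatives are $\lesssim1$. Then $A''=0$ and $|A'|\lesssim1+|p^d|/m+|p^n|/m$, so

$$|A\hat o|\lesssim1,\qquad d\langle\mathcal M\rangle\lesssim dt,\qquad\|b\|\lesssim\sqrt D.\tag{A7}$$

Write $dx=(p^n+p^d)\,dt/m$, and apply Eqs. (A6) and (A7) to the first part and Eq. (A4) to the second. Using also $|\partial_tU|\lesssim1+|F|$, we obtain

$$E\left|\int_0^\tau a(x_t,t)\circ dx_t\right|+E|x_\tau|+E|W[x]|\lesssim\sqrt{(1+\tau)D}.\tag{A8}$$

Equation (A8) also holds for the overdamped LE. The energy estimate applies with $p=0$, and the line integral is bounded directly from its Itô form.

## Appendix B: Proof of Eq. (4): A coupling approach

We may assume $\Phi(0,0)=0$. Let $Z_m$ and $Z_0$ be the two averages in Eq. (4), and put
$$S_m=\Phi(x_\tau,W[x]),\qquad\Lambda(s)=\ln E_{\mathbb P}\,e^{sS_m}.$$
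By Eq. (A8), $E|S_m|\lesssim\lambda\sqrt{(1+\tau)D}$. Inserting this in Eq. (A3), and doing the same for the overdamped LE, gives

$$|\Lambda(1)|+|\Lambda(2)|+|\ln Z_0|\lesssim\lambda^2(1+\tau).\tag{B1}$$

This proves Eq. (4) when $m\lambda\ge c_0$, for any fixed $c_0>0$. From now on $m\lambda\le c_0\le1$, with $c_0$ chosen at the end. Set $k=\max(\lambda,4L)$, so that $mk\le1$.

### 1. An exact representation of the overdamped process

We correct $x+\zeta$ by a small feedback and pay for it with a Girsanov weight. This device is borrowed from asymptotic coupling [24]. Let $\dot F=\frac d{dt}F(x_t,t)$, and define

$$\begin{aligned}y&=x+\zeta+\delta,&\delta&=\theta+\ell,\\ \dot\theta&=-k\theta+F(y)-F(x)+m\dot F,&\theta_0&=0,\\ \dot\ell&=-\ell/m+k\theta-m\dot F,&\ell_0&=-mF(x_0,0).\end{aligned}\tag{B2}$$

Put $\pi=p-mF(x)-\ell$. Direct differentiation gives $\pi_0=p_0$ and

$$d\pi=-\frac\pi m\,dt+\sqrt2\,dB-k\theta\,dt,\qquad dy=F(y)\,dt+\frac\pi m\,dt+d\zeta.\tag{B3}$$

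Define $d\mathbb P'=e^Jd\mathbb P$, where

$$J=V(x_0)-V(y_0)+\ln\det\big[1-m\nabla F(x_0,0)\big]+\frac k{\sqrt2}\int_0^\tau\theta\cdot dB-\frac{k^2}4\int_0^\tau|\theta|^2dt.\tag{B4}$$

For fixed $\zeta_0$, the map $x_0\mapsto y_0=x_0-mF(x_0,0)+\zeta_0$ is a diffeomorphism. The first three terms of $J$ therefore give $y_0$ the density $e^{-V}$, independently of $(p_0,\zeta_0)$, whose law is unchanged.

The process $\theta$ grows at most linearly in the initial data and in the running maximum of the noises. By Beneš' criterion [25], the exponential of the last two terms is a martingale. By Girsanov's theorem, under $\mathbb P'$ the processes $\pi$ and $\zeta$ are independent stationary OU processes, independent of $y_0$.

Equations (5) and (B3) now show that, under $\mathbb P'$, $y$ is exactly the overdamped process. Hence

$$Z_0=E_{\mathbb P}\,e^{S_0},\qquad S_0=\Phi(y_\tau,W[y])+J.\tag{B5}$$

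Stratonovich integrals are limits in probability of Riemann sums. They are unaffected by the changes of measure and filtration used here.

### 2. The comparison inequality

Let $\mathcal G=\sigma(x_0,B)$, which determines the whole inertial path. For admissible $\mathbb Q$, let $H_{\mathcal G}$ be the relative entropy restricted to $\mathcal G$, and let $H'=H-H_{\mathcal G}$. Put
$$\mathcal T=1+\tau+H/\lambda^2,\qquad\kappa=1+m\lambda^2,\qquad\mathcal E=m\lambda^2\kappa\,\mathcal T .$$
We shall prove

$$|E(S_0-S_m)|\lesssim\mathcal E+\sqrt{\mathcal EH'}.\tag{B6}$$

Note that $H'\le D\le\lambda^2\mathcal T$ and $\kappa\le2\lambda^2$. By Eq. (A4),

$$\|p\|^2+\|\zeta\|^2\lesssim m\kappa\mathcal T.\tag{B7}$$

Let $\Omega_{ij}=\partial_if_j-\partial_jf_i$. For continuous semimartingales $X$ and $\eta$, put $X^s=X+s\eta$. Differentiating $W[X^s]$ in $s$ and integrating by parts in time gives the Stokes formula

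$$W[X+\eta]-W[X]=\int_0^1ds\left\{\big[f(X^s)\cdot\eta\big]_0^\tau+\int_0^\tau\eta\cdot\big[\Omega(X^s)\circ dX^s-\partial_tF(X^s)\,dt\big]\right\}.\tag{B8}$$

Now apply Föllmer's theorem to $B'$ in the *enlarged* filtration whose initial $\sigma$-field is $\mathcal G$. It gives $dB'=q^*dt+dB^*$ with $E\int|q^*|^2\le2H'$. Under $\mathbb Q$, the process $\zeta^*=\mathcal Z[B^*]$ is a stationary OU process independent of $\mathcal G$. By Eq. (A2), $r=\zeta-\zeta^*$ satisfies

$$\frac1mE\sup_t|r_t|^2+\frac1{m^2}\|r\|^2+\|\dot r\|^2\lesssim H'.\tag{B9}$$

We pass from $x$ to $x+\zeta^*$, then to $x+\zeta$, and finally to $y$.

**Step 1: the independent jitter.** Use Eq. (B8) with $X=x$ and $\eta=\zeta^*$, in the enlarged filtration. The drift $-\zeta^*/m$ drops out because $\Omega$ is antisymmetric. In Itô form,

$$W[x+\zeta^*]-W[x]=\big[f(x)\cdot\zeta^*\big]_0^\tau+O\big(|\zeta_0^*|^2+|\zeta^*_\tau|^2\big)+\mathcal M^*+\int_0^\tau G_t(\zeta^*_t)\,dt.$$

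Here $\mathcal M^*$ is an Itô integral against $B^*$ with integrand $O(|\zeta^*|)$, and

$$G_t(z)=\int_0^1\sum_i z_i\Big[\sum_j\big(\Omega_{ij}\,\dot x_j+s^2\partial_j\Omega_{ij}\big)-\partial_tF_i\Big](x_t+sz,t)\,ds.$$

Condition on $\mathcal G$. Gaussian integration by parts gives
$$E[G_t(\zeta_t^*)\mid\mathcal G]=m\,a(x_t,t)\cdot\dot x_t+O(m),\qquad a_j(x,t)=\int_0^1s\,E\sum_i\partial_i\Omega_{ij}(x+s\zeta^*_0,t)\,ds.$$
By (H1), $a$ and its first derivatives are bounded, so Eq. (A8) applies to it.

The conditional variance $\sigma_t^2$ of $G_t(\zeta^*_t)$ is $\lesssim m(1+|\dot x_t|^2)$. The OU process has spectral gap $1/m$, so the conditional covariance at times $t,t'$ is at most $e^{-|t-t'|/m}\sigma_t\sigma_{t'}$. With Eq. (B7),
$$E\operatorname{Var}\Big(\int_0^\tau G_t(\zeta_t^*)\,dt\ \Big|\ \mathcal G\Big)\le2m\,E\int_0^\tau\sigma_t^2\,dt\lesssim m\kappa\mathcal T .$$

Thus $W[x+\zeta^*]-W[x]=N+R$, where
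$$E[N\mid\mathcal G]=0,\qquad EN^2\lesssim m\kappa\mathcal T,\qquad E|R|\lesssim m\lambda\mathcal T .$$
Remove $R$ using $|\nabla\Phi|\le\lambda$, and expand $\Phi$ around $(x_\tau,W[x])$ in $(\zeta^*_\tau,N)$. The linear term has mean zero, so

$$\big|E\,\Phi(x_\tau+\zeta^*_\tau,W[x+\zeta^*])-ES_m\big|\lesssim\lambda^2E\big(|\zeta^*_\tau|^2+N^2\big)+\lambda E|R|\lesssim\mathcal E.\tag{B10}$$

**Step 2: the bias of the jitter.** Use Eq. (B8) with $X=x+\zeta^*$ and $\eta=r$, in the same filtration. Then $dX^s=(\dot x-\zeta^*/m+s\dot r)\,dt+\sqrt2\,dB^*$. This drift has norm $\lesssim\sqrt{\kappa\mathcal T/m}$, because $H'\le\lambda^2\mathcal T\le\kappa\mathcal T/m$. The martingale term, the Itô correction and the term $\partial_tF$ contribute $\lesssim\|r\|\sqrt{\mathcal T}$. By Eq. (B9),

$$\lambda E\Big(|r_\tau|+\big|W[x+\zeta]-W[x+\zeta^*]\big|\Big)\lesssim\lambda\sqrt{mH'}+\lambda\|r\|\sqrt{\kappa\mathcal T/m}\lesssim\sqrt{\mathcal EH'}.\tag{B11}$$

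**Step 3: the size of the feedback.** Return to the natural filtration. Taylor's formula and Eq. (A4) give
$$F(y)-F(x)+m\dot F=\nabla F(x)(p^n+\zeta^n)+b_1,\qquad\|b_1\|\le L\|\delta\|+Cm\lambda\sqrt{\mathcal T},$$
since $|b_1|\le L|\delta|+C(|\zeta^n|^2+|\zeta^d|+|p^d|+m)$. Apply Eqs. (A6) and (A7) with $A=\nabla F(x)$ to both noise parts. This yields

$$\theta_t=m\int_0^te^{-k(t-s)}(d\mathcal M_s-dg_s)+\mathcal K_k[b_1+mb]_t,\tag{B12}$$

with $|g|\lesssim1$, $d\langle\mathcal M\rangle\lesssim dt$ and $\|b\|\lesssim\lambda\sqrt{\mathcal T}$. The integral in Eq. (B12) has second moment $\lesssim1$ at every time. This follows from the Itô isometry for $\mathcal M$ and from integration by parts for $g$.

We also have $\|m\dot F\|\lesssim\sqrt{m\kappa\mathcal T}$ and $E|\ell_0|^2\lesssim m^2\lambda^2\mathcal T$. Equation (A1) therefore gives
$$\|\theta\|\le Cm\sqrt{\mathcal T}+\frac Lk\|\delta\|,\qquad\|\ell\|\le Cm^{3/2}\lambda\sqrt{\mathcal T}+mk\|\theta\| .$$
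Since $L/k\le\frac14$ and $mk\le1$, we first get $\|\delta\|\le Cm\sqrt{\kappa\mathcal T}+\frac12\|\delta\|$. Substituting back,

$$\|\delta\|\lesssim m\sqrt{\kappa\mathcal T},\qquad\|\theta\|\lesssim m\sqrt{\mathcal T},\qquad\|\ell\|\lesssim m^{3/2}\lambda\sqrt{\mathcal T}.\tag{B13}$$

Next use $\dot\delta=F(y)-F(x)-\ell/m$, and apply the second inequality of Eq. (A1) to Eq. (B12) and to $\ell$. This gives

$$\|\dot\delta\|\lesssim\lambda\sqrt{m\mathcal T},\qquad E|\delta_0|+E|\delta_\tau|\lesssim m\lambda\sqrt{\mathcal T}.\tag{B14}$$

**Step 4: the work of the feedback.** Use Eq. (B8) with $X=x+\zeta$ and $\eta=\delta$. Now
$$dX^s=\Big(\alpha+\frac{p^n-\zeta^n}m\Big)dt+\sqrt2\,d\tilde B',\qquad\alpha=\frac{p^d}m+\dot\zeta^d+s\dot\delta,\qquad\|\alpha\|\lesssim\lambda\sqrt{\mathcal T}.$$
Apart from the boundary terms and the term containing $(p^n-\zeta^n)/m$, everything is $\lesssim\lambda\sqrt{\mathcal T}\|\delta\|$ in $L^1(\mathbb Q)$.

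For that term, use Eq. (A6) with $A=\delta^{\mathsf T}\Omega(X^s)$, for which
$$|A|+|A''|\lesssim|\delta|,\qquad|A'|\lesssim|\dot\delta|+|\delta|\Big(1+|\alpha|+\frac{|p^n|+|\zeta^n|}m\Big).$$
Equations (A5), (B13) and (B14) give

$$\lambda E\Big(|\delta_\tau|+\big|W[y]-W[x+\zeta]\big|\Big)\lesssim\lambda\Big(E|\delta_0|+E|\delta_\tau|+\lambda\sqrt{\mathcal T}\|\delta\|+\sqrt{m\mathcal T}\|\dot\delta\|\Big)\lesssim\mathcal E.\tag{B15}$$

**Step 5: the weight.** The log-determinant in Eq. (B4) is $O(m)$. The mean of the two integrals is at most $k\|\theta\|\|q\|+k^2\|\theta\|^2\lesssim\mathcal E$ in absolute value. Finally, $y_0-x_0=\zeta_0^*+r_0+\ell_0$, and $\zeta_0^*$ is centered and independent of $x_0$. Since $E|\nabla V(x_0)|^2\lesssim\lambda^2\mathcal T$,
$$\big|E[V(y_0)-V(x_0)]\big|\lesssim E\big[|\nabla V(x_0)|(|r_0|+|\ell_0|)\big]+E|y_0-x_0|^2\lesssim\mathcal E+\sqrt{\mathcal EH'} .$$
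Together with Eqs. (B10), (B11) and (B15), this proves Eq. (B6).

### 3. Completion of the proof

By Young's inequality, Eq. (B6) implies

$$|E(S_0-S_m)|\le\tfrac12H'+\varepsilon\big[\lambda^2(1+\tau)+H\big],\qquad\varepsilon=C_1(m+m^2\lambda^2),\tag{B16}$$

where $C_1$ does not depend on $c_0$. Choose $m_0$ and $c_0$ so that $\varepsilon\le\frac12$.

For the upper bound, take any admissible $\mathbb Q$. Since $H=H_{\mathcal G}+H'$ and $S_m$ is $\mathcal G$-measurable,
$$\begin{aligned}ES_0-H-\varepsilon\lambda^2(1+\tau)&\le ES_m-(1-\varepsilon)H_{\mathcal G}\\&=(1-2\varepsilon)(ES_m-H_{\mathcal G})+\varepsilon(2ES_m-H_{\mathcal G})\\&\le(1-2\varepsilon)\Lambda(1)+\varepsilon\Lambda(2).\end{aligned}$$
By Eqs. (A3) and (B5), the supremum of $ES_0-H$ is $\ln Z_0$.

For the lower bound, take $d\mathbb Q=e^{S_m}d\mathbb P/Z_m$, which is admissible by Eq. (B1). Then $H'=0$ and $ES_m-H=\Lambda(1)$. By convexity, $H=\Lambda'(1)-\Lambda(1)\le\Lambda(2)-2\Lambda(1)$. Now use $\ln Z_0\ge ES_0-H$ and Eq. (B16).

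The two bounds together read
$$|\ln Z_0-\ln Z_m|\le\varepsilon\big[\lambda^2(1+\tau)+\Lambda(2)-2\Lambda(1)\big].$$
With Eq. (B1), this is Eq. (4). ∎

## Appendix C: Derivation of Eqs. (8)–(10)

Let $\psi_a(w)=[1+e^{-\lambda(w-a)}]^{-1}$ and $\chi_a=\psi_a(1-\psi_a)$. Both $\ln\psi_a$ and $\ln\chi_a$ are tilts of strength $\lambda$, and
$$|\mathbf 1_{w\ge a}-\psi_a(w)|\le2\chi_a(w).$$
For (i) and (ii), take $\lambda=2h/\nu$. Then $(1+\tau)m\lambda^2=4\nu$, so $\Delta(\lambda)\lesssim\nu$. Applying Eq. (4) to both functions, and using $\langle\psi_a\rangle_0\le P_0(a)+2\langle\chi_a\rangle_0$, we find

$$|P_m(a)-P_0(a)|\lesssim\nu P_0(a)+\langle\chi_a\rangle_0.\tag{C1}$$

*Proof of (i).* The overdamped probability of $|W-w|<r$ is at most $P_0(w-r)-P_0(w+r)\le(e^{hr}-1+hr)P_0(w)$. For $r\ge1$ this uses $hr\ge1$. Integrating against $\lambda e^{-\lambda r}dr$ gives
$$\langle\chi_w\rangle_0\le\langle e^{-\lambda|W-w|}\rangle_0\le\frac{3h}{\lambda}P_0(w),$$
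and Eq. (8) follows from Eq. (C1).

*Proof of (ii).* Put $R(a)=\langle\chi_a\rangle_0/\langle\psi_a\rangle_0=-\lambda^{-1}\partial_a\ln\langle\psi_a\rangle_0$. Then
$$\int_0^wR(a)\,da\le\frac1\lambda\ln\frac2{P_0(w)}\le\nu w .$$
Where $R\le\frac14$ we have $\langle\psi_a\rangle_0\le2P_0(a)$, so Eq. (C1) bounds the relative error by $C(\nu+R)$. Elsewhere $1\le4R$. Integration gives Eq. (9).

*Proof of (iii).* Take $\lambda=(4C_0+1)w/s$, so that $\Delta=\Delta(\lambda)=o(w^2)$. From $\frac12\mathbf 1_{W\ge a}\le\psi_a(W)\le\mathbf 1_{W\ge a-sw}+e^{-\lambda sw}$ and Eq. (4),
$$P_m(w)\le2e^\Delta\big[P_0((1-s)w)+e^{-\lambda sw}\big],\qquad P_0((1+s)w)\le2e^\Delta\big[P_m(w)+e^{-\lambda sw}\big].$$
The terms $e^{-\lambda sw}$ are negligible, because $P_0((1\pm s)w)\ge e^{-4C_0w^2}$. This proves Eq. (10).

*The one-dimensional examples.* Add a force $r$ to Eq. (2) during $[\tau-s,\tau]$. The response $j=\partial_rx$ solves $\dot j=j\,\partial_xF+\mathbf 1_{[\tau-s,\tau]}$ with $j_0=0$. Since $\Omega=0$, Eq. (B8) gives
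$$\partial_rW=f(x_\tau,\tau)\,j_\tau-\int_0^\tau j\,\partial_tF\,dt .$$
For a uniformly convex trap dragged at speed $u$, we have $f=0$ and $\partial_tF=u\,\partial_x^2U$, and we take $s=\tau$. If instead $|f(\cdot,\tau)|\ge c$, we take $s$ small. The first term is then at least $cse^{-Ls}$ in size, and the second is at most $Ls^2e^{Ls}$. In both cases $\partial_rW$ has a fixed sign, and $|\partial_rW|\ge c'>0$ on every path.

The added force is a Cameron–Martin shift of norm $|r|\sqrt{s/2}$. Let $\bar N$ be the standard normal tail. By the Gaussian shift inequality [26], a shift changes $\bar N^{-1}$ of the probability of any event by at most its norm. Hence $\bar N^{-1}(P_0(w))$ is finite and Lipschitz in $w$. Since $|(\ln\bar N)'(z)|\le1+\max(z,0)$, the hypothesis of (i) holds with $h=O(1+w)$.

## Appendix D: Derivation of Eq. (15)

In this appendix constants may depend on $\tau$ and $f$.

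*Lower bounds.* Let $\mathbb Q$ be $\mathbb P$ conditioned on $W\ge w$, so that $H=I_m(w)$. This event has positive probability by the upper bounds below. For $m=0$, Eq. (A8) gives $w\lesssim\sqrt{1+H}$, as required.

For $m>0$, let $\phi(x)=\sqrt{1+|x|^2}$. Itô's formula gives the virial identity
$$m\int_0^\tau\dot x\cdot\nabla^2\phi\,\dot x\,dt=\big[\phi(x)+\nabla\phi(x)\cdot p\big]_0^\tau-\int_0^\tau\nabla\phi\cdot\big(F\,dt+\sqrt2\,dB\big).$$
By Eqs. (A2), (A4) and (A8), the right-hand side has $\mathbb Q$-mean $\lesssim\sqrt{1+H}$. The matrix $\nabla^2\phi$ is positive everywhere, and uniformly so on the support of $f$. By the Cauchy–Schwarz inequality, the left-hand side is at least $cmW^2$. Hence $mw^2\lesssim\sqrt{1+H}$, which gives $H\ge cm^2w^4$ for $w\ge1/m$ and small $m$.

*Upper bounds.* Choose a smooth loop $\gamma$ of period one with circulation $\mathcal C=\oint f\cdot d\gamma>0$. The path $\gamma_n(t)=\gamma(nt^2/\tau^2)$ starts at rest and makes $n$ laps. Let $\mathbb Q$ be the law of the dynamics with the same initial state and with $F$ replaced by
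$$m\ddot\gamma_n+\dot\gamma_n-K(x-\gamma_n).$$
The deviation $\eta=x-\gamma_n$ then moves in a fixed harmonic trap of stiffness $K$, whatever $n$ is.

The process $|\eta+m\dot\eta|^2+Km|\eta|^2$ has drift $2d-2K|\eta|^2$. The process $m|\dot\eta|^2+K|\eta|^2$ has drift $2d/m-2|\dot\eta|^2$. Therefore
$$\|\eta\|^2\lesssim\frac1K+m,\qquad\|\dot\eta\|^2\lesssim K+\frac1m .$$
Since $W=\int f(\gamma_n+\eta)\cdot\dot\gamma_n\,dt+\int f(x)\circ d\eta$,
$$E|W-n\mathcal C|\le Cn\sqrt{1/K+m}+C_K\,m^{-1/2}.$$
For $m=0$ the bound on $\|\eta\|$ still holds, and the last term is replaced by $C_K$.

Fix $K$ large and take $m$ small. Markov's inequality gives $\mathbb Q(W\ge n\mathcal C/2)\ge\frac12$ once $n$ exceeds a constant times $m^{-1/2}$, or a constant if $m=0$. By Girsanov's theorem, the relative entropy is one quarter of the squared norm of the change of force, so $H\lesssim n^2+m^2n^4$.

Every event $\mathcal A$ satisfies $\mathbb Q(\mathcal A)\ln[1/\mathbb P(\mathcal A)]\le H+\ln2$. Taking $n=\lceil2w/\mathcal C\rceil$ yields $I_m(w)\lesssim w^2+m^2w^4$ in both ranges of Eq. (15). For $w\ge1/m$ the second term dominates. ∎
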